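\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\mbc}{\mathbf{c}}
\newcommand{\mbe}{\mathbf{e}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\mfgl}{\mathfrak{gl}}
\newcommand{\msH}{\mathsf{H}}
\newcommand{\wt}{\widetilde}

\title[Quasi-finite modules and Cherednik algebras]{Quasi-finite modules and Cherednik algebras of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Guay, Hernandez and Loktev for the quasi-finiteness of irreducible highest weight modules over $\mfgl_n(\msH_{t,\mbc}(\Ga))$, where $\msH_{t,\mbc}(\Ga)$ is the rational Cherednik algebra of a cyclic group $\Ga$. A telescoping identity replaces the theory of parabolic subalgebras and generalized Verma modules. The proof covers all values of the parameters, including $t=0$, and bounds the graded dimensions. When $\Ga$ is non-trivial, the original statement omits a compatibility condition. We supply it and show that it cannot be dropped.
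\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A graded module is called quasi-finite if all its graded pieces are finite dimensional. V. Kac and A. Radul \cite{KaRa} described, in terms of quasipolynomials, the irreducible highest weight modules $L(\la)$ with this property for $W_{1+\infty}$, the central extension of the Lie algebra of differential operators on the circle. Their work was extended to matrix differential operators in \cite{BKLY} and to subalgebras of $W_{1+\infty}$ in \cite{KaLi}; see \cite{CCLS} for recent developments.

N. Guay, D. Hernandez and S. Loktev \cite{GHL} considered the same problem for $\mfgl_n(\msH_{t,\mbc}(\Ga))$ with $\Ga=\Z/d\Z$ and $t=1$. Their criterion \cite[theorem 7.9]{GHL}, the one statement which their introduction calls a main result, is the subject of this paper. A highest weight $\la$ is encoded by power series $D_{i,l}(z)$, with $1\le i\le n$ and $l\in\Z/d\Z$. We prove, for all $n,d,t,\mbc$, that $L(\la)$ is quasi-finite if and only if all the series
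\[ D_{i,l}-D_{i+1,l}\quad (i<n),\qquad D_{n,l}-e^{tz}D_{1,l+1} \]
are quasipolynomials (theorem \ref{main}). This contains the ``only if'' part of the statement in \cite{GHL}, and the whole statement when $d=1$. For $d\ge2$, the ``if'' part is false as printed (remark \ref{counter}): a relation between $D_{1,l}$ and $D_{1,l+1}$, which does appear in the original proof, has to be kept in the statement.

The substance of such a criterion is that a condition in degree $-1$ controls all degrees. The method of \cite{KaRa,BKLY,GHL} is to describe parabolic subalgebras by characteristic polynomials, show that they have finite codimension in each degree, compute their derived algebras, and realize $L(\la)$ as a quotient of a generalized Verma module. In \cite{GHL}, this takes lemma 6.5 and propositions 6.7, 6.8, 7.7 and 7.8, with some arguments left to \cite{BKLY}. An axiomatic version is \cite[theorem 2.5]{KaLi}, in which the finiteness of the codimensions remains to be checked for each Lie algebra.

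We use none of these steps. Instead, there is a matrix $X$ of degree one such that an element $y$ of degree $-k$ kills the highest weight vector as soon as the $k$ elements $X^iyX^{k-1-i}$, which have degree $-1$, do so (lemma \ref{key}). This is a formal consequence of associativity. The only bracket which then has to be computed is the one between degrees $1$ and $-1$.

Several of the ideas have precedents. For $W_{1+\infty}$, the hypothesis of lemma \ref{key} describes the maximal parabolic subalgebra of \cite[2.4]{KaRa}, and the bound $km$ in proposition \ref{levelone} corresponds to the codimension found there for the minimal one. The passage from the first level to all levels is also treated for $W_{1+\infty}$ in \cite[section 4]{AFMO}, by means of null vectors and their characteristic polynomials. Testing a vector against products of raising operators is standard, and is used to prove finiteness theorems in \cite{BiZh}. The identity \eqref{tel} is familiar from cyclic homology. The bracket in proposition \ref{first} is the one computed in \cite{GHL}, and its translation into a differential equation goes back to \cite{KaRa}. Our contribution is lemma \ref{key} with its direct proof, together with the corrected statement.

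Section \ref{general} contains the reduction to degree $-1$ for graded associative algebras, and section \ref{cherednik} the proof of the criterion. Central extensions are discussed in section \ref{further}. We assume only the Poincar\'e--Birkhoff--Witt (PBW) theorems and the solution of linear differential equations with constant coefficients.

\section{Highest weight modules over graded rings}\label{general}

\subsection{Definitions}

Let $A=\bigoplus_{k\in\Z}A[k]$ be a graded associative $\C$-algebra with a unit. We assume that there is an element $X\in A[1]$ such that
\begin{equation}\label{hyp}
A[k]=A[0]X^k=X^kA[0]\qquad\text{for all }k\ge0.
\end{equation}
All modules are modules over the Lie algebra $A$, with bracket $[a,b]=ab-ba$. We write the action with a dot, to distinguish it from the product of $A$.

\begin{definition}
Let $\la\in A[0]^*$ vanish on $[A[0],A[0]]$, and extend it by zero to a character of the Lie algebra $\bigoplus_{k\ge0}A[k]$. The Verma module is the module induced from this character. We denote by $L(\la)$ its quotient by the largest proper graded submodule, and by $v_\la\in L(\la)[0]$ the canonical generator.
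\end{definition}

We will use the usual test for the vanishing of a vector $w\in L(\la)[-k]$, $k\ge1$:
\begin{equation}\label{test}
\begin{gathered}
w=0\iff x_1\cdot x_2\cdot\ldots\cdot x_p\cdot w=0\\
\text{for all homogeneous $x_1,\dots,x_p$ of positive degrees adding up to $k$.}
\end{gathered}
\end{equation}
Indeed, by the PBW theorem, a vector which passes this test generates a graded submodule with no component of degree $0$, and such a submodule of $L(\la)$ is zero. Applying \eqref{test} to the lowest component of a non-zero vector also shows that $L(\la)$ is irreducible as an ungraded module.

\subsection{Reduction to degree $-1$}

In any associative algebra, we have the telescoping identity
\begin{equation}\label{tel}
[a_1\cdots a_s,\,b]=\sum_{j=1}^s\,[a_j,\ a_{j+1}\cdots a_s\,b\,a_1\cdots a_{j-1}].
\end{equation}

\begin{lemma}\label{key}
Let $k\ge1$ and $y\in A[-k]$. If $(X^iyX^{k-1-i})\cdot v_\la=0$ for $0\le i\le k-1$, then $y\cdot v_\la=0$.
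\end{lemma}

\begin{proof}
By \eqref{test}, the annihilator of $v_\la$ in $A[-1]$ is
\begin{equation}\label{K}
K=\{b\in A[-1] : \la([a,b])=0\text{ for all }a\in A[1]\}.
\end{equation}
Since $\la$ vanishes on $[A[0],A[0]]$, we have
\[ \la([a,rb])=\la([ar,b]),\qquad \la([a,br])=\la([ra,b]) \]
for $a\in A[1]$, $r\in A[0]$, $b\in A[-1]$. Thus $A[0]KA[0]\subset K$, and the hypothesis together with \eqref{hyp} gives
\begin{equation}\label{inK}
A[i]\,y\,A[k-1-i]\subset K\qquad(0\le i\le k-1).
\end{equation}

Let $x_1,\dots,x_p$ be as in \eqref{test} and set $b=[x_2,[\dots,[x_p,y]\dots]]$, with $b=y$ if $p=1$. Each $x_i$ kills $v_\la$, so
\[ x_1\cdot\ldots\cdot x_p\cdot y\cdot v_\la=\la([x_1,b])\,v_\la. \]
By \eqref{hyp}, we can write $x_1=a_1\cdots a_s$ with all $a_j\in A[1]$. The element $a_{j+1}\cdots a_s\,b\,a_1\cdots a_{j-1}$ is a sum of terms $\pm x'yx''$ of degree $-1$, with $x',x''$ homogeneous of non-negative degrees. It therefore lies in $K$ by \eqref{inK}. Now \eqref{tel} and \eqref{K} give $\la([x_1,b])=0$, and $y\cdot v_\la=0$ by \eqref{test}.
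\end{proof}

\begin{proposition}\label{levelone}
The module $L(\la)$ is quasi-finite if and only if $m=\dim L(\la)[-1]$ is finite. In this case we have, coefficient by coefficient,
\[ \sum_{k\ge0}\dim L(\la)[-k]\,q^k\ \le\ \prod_{k\ge1}(1-q^k)^{-km}. \]
\end{proposition}

\begin{proof}
The condition is clearly necessary, so suppose that $m<\infty$. By lemma \ref{key}, the annihilator $K_k$ of $v_\la$ in $A[-k]$ contains the kernel of a linear map $A[-k]\to L(\la)[-1]^{\oplus k}$. Hence a basis of $K_k$ can be completed to a basis of $A[-k]$ by a set $S_k$ of at most $km$ elements. Order the resulting basis of $\bigoplus_{k\ge1}A[-k]$ so that the elements of all the $K_k$ come last. An ordered monomial which contains one of these kills $v_\la$. By the PBW theorem, $L(\la)$ is thus spanned by the ordered monomials in $\bigcup_kS_k$ applied to $v_\la$. Counting them gives the bound.
\end{proof}

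\section{Quasi-finite representations for Cherednik algebras of rank one}\label{cherednik}

\subsection{Structure}

Fix $n,d\ge1$, a generator $\xi$ of $\Ga=\Z/d\Z$ and a primitive $d^{th}$ root of unity $\zeta$. The primitive idempotents of $\C[\Ga]$ are $\mbe_l=\frac1d\sum_{i=0}^{d-1}\zeta^{-il}\xi^i$. The index $l$ is always taken modulo $d$.

\begin{definition}
For $t\in\C$ and $\mbc\in\C^{d-1}$, the algebra $\msH=\msH_{t,\mbc}(\Ga)$ is generated by $\C[\Ga]$, $u$ and $v$, subject to
\[ \xi u=\zeta u\xi,\qquad \xi v=\zeta^{-1}v\xi,\qquad vu-uv=t+\sum_{i=1}^{d-1}c_i\xi^i. \]
\end{definition}

As in \cite{GHL}, write $\sum_ic_i\xi^i=\sum_l\wt c_l(\mbe_l-\mbe_{l+1})$ and set
\[ \omega=-uv+\sum_l\wt c_l\mbe_{l+1}=-vu+t+\sum_l\wt c_l\mbe_l. \]
The element $\omega$ commutes with $\Ga$, and
\begin{equation}\label{rel}
u\mbe_l=\mbe_{l+1}u,\qquad \mbe_lv=v\mbe_{l+1},\qquad u\omega=(\omega+t)u,\qquad \omega v=v(\omega+t).
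\end{equation}
The last two relations follow by using one expression of $\omega$ on each side.

Grade $\msH$ by $\deg v=1$, $\deg u=-1$, $\deg\xi=0$. The elements $u^av^b\mbe_l$, $a,b\ge0$, form a basis of $\msH$ \cite[theorem 1.3]{EG}. By \eqref{rel} and induction, $u^av^a\mbe_l$ is $\mbe_l$ times a polynomial of degree $a$ in $\omega$. So $R=\msH[0]$ is commutative, with basis $\omega^r\mbe_l$. Moreover, $\msH[s]=Rv^s=v^sR$ and $\msH[-s]=u^sR$ for $s\ge0$.

From now on $A=M_n(\msH)$, whose Lie algebra is $\mfgl_n(\msH)$. We use the grading of \cite{GHL}, namely $\deg(E_{ij}h)=n\deg h+j-i$. Then $A[0]=\bigoplus_iE_{ii}R$ is commutative, so $L(\la)$ is defined for every $\la\in A[0]^*$. Set
\[ X=E_{12}+\dots+E_{n-1,n}+E_{n1}v. \]
For $k\ge0$, the equation $i+k=j+sn$ assigns to each $i\in\{1,\dots,n\}$ an index $j\in\{1,\dots,n\}$ and an integer $s\ge0$, and $i\mapsto j$ is a permutation. In this notation,
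\[ X^k=\sum_iE_{ij}v^s,\qquad A[k]=\bigoplus_iE_{ij}\msH[s]. \]
Therefore \eqref{hyp} holds.

\subsection{The component of degree $-1$}

A weight $\la\in A[0]^*$ amounts to an arbitrary family of formal power series
\[ D_{i,l}(z)=\sum_{r\ge0}\la(E_{ii}\omega^r\mbe_l)\frac{z^r}{r!},\qquad 1\le i\le n,\ l\in\Z/d\Z. \]
(In this definition, \cite{GHL} writes $w$ for $\omega$.) With $\partial=d/dz$, we have for every polynomial $P$ and every $\alpha\in\C$
\begin{equation}\label{eval}
\la\big(E_{ii}P(\omega+\alpha)\mbe_l\big)=\big(P(\partial)(e^{\alpha z}D_{i,l})\big)(0).
\end{equation}
Define series $G_{i,l}$ and non-zero polynomials $p_{i,l}$ by
\begin{align*}
G_{i,l}&=D_{i,l}-D_{i+1,l}, & p_{i,l}(\omega)&=1\qquad(i<n),\\
G_{n,l}&=D_{n,l}-e^{tz}D_{1,l+1}, & p_{n,l}(\omega)&=t+\wt c_l-\omega.
\end{align*}

\begin{proposition}\label{first}
As a vector space, $L(\la)[-1]\cong\bigoplus_{i,l}\C[\partial]\,p_{i,l}(\partial)G_{i,l}$.
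\end{proposition}

\begin{proof}
The spaces $A[1]$ and $A[-1]$ are spanned, respectively, by the following elements $x_{i,l}(f)$ and $y_{i,l}(g)$, where $f,g$ are polynomials:
\begin{align*}
x_{i,l}(f)&=E_{i,i+1}f(\omega)\mbe_l, & y_{i,l}(g)&=E_{i+1,i}\,g(\omega)\mbe_l\qquad(i<n),\\
x_{n,l}(f)&=E_{n1}f(\omega)\mbe_lv, & y_{n,l}(g)&=E_{1n}\,u\,g(\omega)\mbe_l.
\end{align*}
Both products of $x_{i,l}(f)$ and $y_{i',l'}(g)$ vanish unless $(i,l)=(i',l')$. Setting $P=fg\,p_{i,l}$, we obtain from \eqref{rel} and the two expressions of $\omega$
\[ [x_{i,l}(f),y_{i,l}(g)]=\begin{cases}
(E_{ii}-E_{i+1,i+1})P(\omega)\mbe_l&\text{if }i<n,\\
E_{nn}P(\omega)\mbe_l-E_{11}P(\omega+t)\mbe_{l+1}&\text{if }i=n.
\end{cases} \]
By \eqref{eval}, the value of $\la$ on this bracket is $\big(f(\partial)g(\partial)p_{i,l}(\partial)G_{i,l}\big)(0)$ in both cases. Since $f$ is arbitrary, \eqref{K} shows that $\sum_{i,l}y_{i,l}(g_{i,l})$ kills $v_\la$ exactly when $g_{i,l}(\partial)p_{i,l}(\partial)G_{i,l}=0$ for all $i,l$. As $L(\la)[-1]=A[-1]\cdot v_\la$, the proposition follows.
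\end{proof}

\subsection{The criterion}

Let $\mcQ\subset\C[[z]]$ be the ring of quasipolynomials, that is, the span of the series $z^re^{\alpha z}$ with $r\in\Z_{\ge0}$ and $\alpha\in\C$. A series belongs to $\mcQ$ if and only if it is killed by a non-zero polynomial in $\partial$.

\begin{theorem}\label{main}
For all $n,d\ge1$, all $t,\mbc$ and all $\la\in A[0]^*$, the following conditions are equivalent:
\begin{enumerate}
\item[(a)] The $\mfgl_n(\msH_{t,\mbc}(\Ga))$-module $L(\la)$ is quasi-finite.
\item[(b)] All the series $G_{i,l}$ are quasipolynomials.
\end{enumerate}
When $t=1$, they are also equivalent to:
\begin{enumerate}
\item[(c)] There are $\phi_{i,l}\in\mcQ$ such that, for all $l$,
\begin{equation}\label{printed}
D_{1,l}=\frac{\phi_{1,l}}{1-e^{dz}},\qquad D_{i,l}=\frac{\phi_{1,l}+(1-e^{dz})\phi_{i,l}}{1-e^{dz}}\quad(2\le i\le n),
\end{equation}
\begin{equation}\label{compat}
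\phi_{1,l}-e^z\phi_{1,l+1}\in(1-e^{dz})\mcQ.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By propositions \ref{levelone} and \ref{first}, (a) holds if and only if each space $\C[\partial]p_{i,l}(\partial)G_{i,l}$ is finite dimensional. Since $p_{i,l}\ne0$, this means that each $G_{i,l}$ is killed by a non-zero polynomial in $\partial$, which is (b).

Let $t=1$ and write $\equiv$ for equality modulo the subspace $\mcQ$. Condition (b) says that
\[ D_{i,l}\equiv D_{1,l}\quad\text{and}\quad D_{1,l}\equiv e^zD_{1,l+1}\qquad\text{for all }i,l. \]
Using the second congruence $d$ times gives $(1-e^{dz})D_{1,l}\in\mcQ$. So (b) implies \eqref{printed}, with $\phi_{1,l}=(1-e^{dz})D_{1,l}$ and $\phi_{i,l}=D_{i,l}-D_{1,l}$ for $i\ge2$. On the other hand, whenever \eqref{printed} holds with $\phi_{i,l}\in\mcQ$, the first congruence holds and the second is equivalent to \eqref{compat}. Hence (b) and (c) are equivalent.
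\end{proof}

\begin{remark}\label{counter}
Theorem 7.9 of \cite{GHL} requires only \eqref{printed}. For $d=1$ this makes no difference, because \eqref{compat} is automatic. For $d\ge2$, take $\phi_{1,0}=z$ and all the other $\phi_{i,l}$ equal to zero. Then \eqref{printed} defines the power series $D_{i,0}=z/(1-e^{dz})$ and $D_{i,l}=0$ for $l\ne0$, hence a weight $\la$. The series $G_{n,0}=z/(1-e^{dz})$ is not a quasipolynomial, since this function has a pole at $2\pi\sqrt{-1}/d$. By proposition \ref{first}, $L(\la)[-1]$ is infinite dimensional. Thus \eqref{compat} cannot be omitted, whatever $n$ and $\mbc$ are.
\end{remark}

\section{Further discussions}\label{further}

Section \ref{general} also applies to central extensions. Let $\psi$ be a skew-symmetric bilinear form on $A$ which vanishes on $A[i]\times A[j]$ unless $i=-j\ne0$, and which satisfies
\[ \psi(a_1a_2,b)=\psi(a_1,a_2b)+\psi(a_2,ba_1). \]
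It defines a central extension of the Lie algebra $A$. Suppose that the central element acts on $L(\la)$ by a scalar $\kappa$. By induction on $s$, the form $\beta(a,b)=\la([a,b])+\kappa\psi(a,b)$ satisfies the analog of \eqref{tel}, and it vanishes on $A[0]\times A[0]$. These are the only properties of $\la([a,b])$ needed in the proof of lemma \ref{key}, the two equalities following \eqref{K} being consequences of the case $s=2$. So lemma \ref{key} and proposition \ref{levelone} hold for the extension, with the same proofs.

\end{document}
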